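\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}^3}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cC}{{\cal C}}
\newcommand{\Ker}{{\rm Ker\,}}
\newcommand{\Ran}{{\rm Ran\,}}

\begin{document}
\title{$s$-points of finite order and the Fredholm alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.I.~Belishev and A.F.~Vakulenko (SIAM JMA, 42 (2010), 2703--2720)
characterized the $s$-points of order $m$ of a potential
$q\in C_0^\infty(\R)$ by the degeneration of jets of polynomially
growing solutions to $(-\Delta+q)p=0$. Their proof, written out for
$m=2$, rests on a detailed asymptotic expansion of the Green function
of $(-\Delta+q)^2$. We give a short proof that treats all $m$ at once
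and needs no such expansion: in a scale of weighted spaces,
$-\Delta+q$ has index zero, its kernel describes the degeneration,
and its cokernel produces the $s$-points. The theorem carries a tacit
proviso, namely that the point is not of a lower order, and we show by
an example that this proviso is indispensable. We also give a short
proof that first order $s$-points exist if and only if $-\Delta+q$ has
discrete spectrum.
\end{abstract}
\setcounter{section}{-1}

\section{Introduction}
\subsection{Acoustical system}
Let $q\in C_0^\infty(\R)$ be a real {\it potential}. Waves sent in
from infinity are described by the problem
\begin{align}
\label{sys1}&u_{tt}-\Delta u+qu=0,\qquad (x,t)\in\R\times{\mathbb R},\\
\label{sys2}&u|_{|x|<-t}=0,\qquad
\lim_{s\to\infty}s\,u((s+\tau)\omega,-s)=f(\tau,\omega),
\end{align}
in which $f\in L_2([0,\infty)\times S^2)$ is a {\it control}. One
calls the system controllable when the states $u(\,\cdot\,,0)$ fill the
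space $\cH:=L_2(\R)$. If controllability fails after the origin is
moved to $a\in\R$, then $a$ is an {\it $s$-point} of $q$. This notion
is due to Belishev and Vakulenko \cite{BV08,BV10}.

We write $L:=-\Delta+q$ for the differential expression, $H$ for the
corresponding self-adjoint operator in $\cH$, $\|\cdot\|$ for the norm
of $\cH$, and $r:=|x|$. All functions except Fourier transforms are
real. As in \cite{BV10,BV26}, zero energy states are excluded.
\begin{convention}\label{conv}
If $L\varphi=0$ in $\R$ and $\varphi(x)\to0$ as $|x|\to\infty$, then
$\varphi=0$.
\end{convention}

\subsection{Orders and jets}
For $a\in\R$ and $m\geq0$, put
$$
\cK_m(a):=\{h\in\cH\,|\ L^mh=0\ \text{ in }\ \R\setminus\{a\}\},
$$
so that $\{0\}=\cK_0(a)\subset\cK_1(a)\subset\dots$. The set of {\it
$s$-points of order $m\geq1$} is
$$
\Upsilon_q^m:=\{a\in\R\,|\ \cK_m(a)\neq\cK_{m-1}(a)\}.
$$
This is the definition of \cite[sec.~0.3]{BV10}.\footnote{One may
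instead assign to $a$ only the least $m$ with $\cK_m(a)\ne\{0\}$, as
is done in the proof in \cite[sec.~3.3]{BV10}. Everything below holds
under either reading. Sections and theorems of \cite{BV10} are
numbered as in the arXiv version.} By \cite{BV08}, such points are
indeed $s$-points. This fact explains the name and is not used in our
proofs.

The space $\cP_q^l$ of {\it $q$-harmonic polynomials} consists of the
smooth solutions to $Lp=0$ in $\R$ that are $O(r^l)$ at infinity. The
{\it jet} $j_a^k[p]$ is the collection $\{D^jp(a)\}_{|j|\leq k}$, and
$d_a^k[\cP_q^l]$ is the rank of the map $j_a^k$ on $\cP_q^l$. We put
$$
\nu_m(a):=(2m-1)^2-d_a^{2m-2}[\cP_q^{2m-2}]
$$
and speak of {\it jet degeneration} when $\nu_m(a)>0$.

\subsection{Results}
We reprove the two theorems of \cite{BV10} on $s$-points of finite
order.
\begin{itemize}
\item {\it $\Upsilon_q^1$ is nonempty exactly when $\sigma_{\rm
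disc}(H)$ is nonempty} \cite[Theorem~2]{BV10}. The original proof uses
the asymptotic of the Green function (its justification is completed
in \cite{BV26}), a deformation of the coupling constant, and unique
continuation. In section 1, the first is replaced by a one-line
identity and the other two by a quadratic form argument.

\item Our main subject is the description of $\Upsilon_q^m$ by jet
degeneration \cite[Theorem~3]{BV10}. The only proof known to us is the
original one, which is given for $m=2$. It constructs the Green
function of $L^2$, derives a ten-term expansion at infinity, and
identifies nine of the coefficients with a basis of $\cP_q^2$. In
section 2, {\it we obtain the description for all $m$ from the Hardy
inequality and the Fredholm alternative}, along with two-sided bounds
on $\dim\cK_m(a)$.

\item The implication $\nu_m(a)>0\Rightarrow a\in\Upsilon_q^m$
presupposes that $a$ is not an $s$-point of a lower order. This
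proviso is absent from the statement in \cite{BV10}, although the
sufficiency argument there relies on it. {\it We show that without it
the implication is false.} The example, given in section 2.4, plays no
part in the proofs of the theorems.
\end{itemize}
The remaining theorem of \cite{BV10}, on the factorization of the
$S$-matrix, is an independent short deduction from the Lax--Phillips
theory, and we do not discuss it.

The tools are classical. The link between positive solutions and the
absence of negative spectrum is the Allegretto--Piepenbrink principle
(see \cite{LSV} and the references there). The weighted spaces of
section 2 and the behavior of $\Delta$ in them go back to
V.A.~Kondrat'ev \cite{Ko}; see also \cite{LM}. Using an index to
compare solutions having poles with solutions having zeros is the idea
behind the Riemann--Roch theorem of M.~Gromov and M.A.~Shubin
\cite{GS}. Our contribution is to apply these ideas to $s$-points, and
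whatever we need from them is proved below.

\section{First order $s$-points and bound states}
\begin{theorem}\label{th1}
The conditions $\Upsilon_q^1\neq\emptyset$ and $\sigma_{\rm
disc}(H)\neq\emptyset$ are equivalent.
\end{theorem}
The proof is given in section 1.3, after two lemmas.

\subsection{Polynomials}
Put $\Gamma(x):=(4\pi|x|)^{-1}$ and $Au:=u+\Gamma*(qu)$ for $u\in
L_2^{\rm loc}(\R)$. Since $q$ has compact support,
\begin{equation}\label{A}
-\Delta Au=Lu,\qquad D^j(Au-u)=O(r^{-1-|j|})\quad\text{as }r\to\infty .
\end{equation}
The next lemma is standard; cf.\ \cite[sec.~3.1]{BV10}.
\begin{lemma}\label{lemA}
The map $A$ is a bijection of $L_2^{\rm loc}(\R)$ and takes $\cP_q^l$
onto the space of harmonic polynomials of degree $\leq l$. In
particular, $\dim\cP_q^l=(l+1)^2$.
\end{lemma}
{\bf Proof}\quad If $Au=0$, then $u=0$ by (\ref{A}) and Convention
\ref{conv}. In $L_2(B)$, where $B\supset{\rm supp\,}q$ is a ball, $A$
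is the identity plus a compact operator. Any solution of $Au=f$ in $B$
extends uniquely to a solution in $\R$ by the formula
$u=f-\Gamma*(qu)$. So $A$ is bijective by the Fredholm alternative.
The rest follows from (\ref{A}), elliptic regularity, and the
Liouville theorem. $\square$
\medskip

Thus $\cP_q^0$ is spanned by $\Phi:=A^{-1}1$, and $\Phi\to1$ at
infinity.

\subsection{Zeros of $\Phi$}
\begin{lemma}\label{lemPhi}
$\Upsilon_q^1=\{a\in\R\,|\ \Phi(a)=0\}$.
\end{lemma}
{\bf Proof}\quad Let $g:=A^{-1}\Gamma(\,\cdot-a)$. Then $Lg=\delta_a$
and $g=\Gamma*\mu$, where $\mu:=\delta_a-qg$ is a compactly supported
measure. By the Fubini theorem, its total mass is
$$
\int A\Phi\,d\mu=\int\Phi\,d\mu+\int q\Phi\,(\Gamma*\mu)\,dx
=\Phi(a)-\int qg\Phi\,dx+\int q\Phi g\,dx=\Phi(a).
$$
Hence $g=\Phi(a)\Gamma+O(r^{-2})$ at infinity, and $g\in\cK_1(a)$ if
and only if $\Phi(a)=0$.

It remains to see that each $h\in\cK_1(a)$ is a multiple of $g$. The
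distribution $Lh\in H^{-2}(\R)$ is supported at $a$, so $Lh=c\delta_a$.
The function $Ah-c\Gamma(\,\cdot-a)$ is harmonic in $\R$, and its means
over large balls tend to zero. Therefore it vanishes, i.e., $h=cg$.
$\square$

\subsection{Proof of Theorem \ref{th1}}
The essential spectrum of $H$ is $[0,\infty)$, and $0$ is not an
eigenvalue (take $c=0$ above). So $\sigma_{\rm disc}(H)=\emptyset$
means that the form $E[v]:=\int(|\nabla v|^2+qv^2)\,dx$ is nonnegative
on $H^1(\R)$. By Lemma \ref{lemPhi}, we have to show that $E\geq0$ if
and only if $\Phi>0$ everywhere.
\smallskip

{\bf Necessity}\quad Let $E\geq0$. The function $v:=\min\{\Phi,0\}$ is
Lipschitz and has compact support. Testing $L\Phi=0$ against it gives
$E[v]=0$. Thus $v$ minimizes $E$, whence $Lv=0$, and $v=0$ by
Convention \ref{conv}. So $\Phi\geq0$ and
$(-\Delta+|q|)\Phi=(|q|-q)\Phi\geq0$. The strong maximum principle
yields $\Phi>0$.
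\smallskip

{\bf Sufficiency}\quad Let $\Phi>0$ and $v=\Phi w\in C_0^\infty(\R)$.
Since $|\nabla v|^2=\Phi^2|\nabla w|^2+\nabla\Phi\cdot\nabla(\Phi w^2)$
and $L\Phi=0$, we get $E[v]=\int\Phi^2|\nabla w|^2dx\geq0$. $\square$

\section{$s$-points of any order and jets}
\subsection{Main theorem}
\begin{theorem}\label{th2}
For every $a\in\R$ and $m\geq1$,
\begin{equation}\label{main}
\nu_m(a)\ \leq\ \dim\cK_m(a)\ \leq\ \nu_m(a)+\dim\cK_{m-1}(a).
\end{equation}
Consequently, every $a\in\Upsilon_q^m$ satisfies
\begin{equation}\label{deg}
d_a^{2m-2}[\cP_q^{2m-2}]<(2m-1)^2 .
\end{equation}
Conversely, {\rm(\ref{deg})} implies $\cK_m(a)\neq\{0\}$. So, if $a$
is not an $s$-point of order less than $m$, then $a\in\Upsilon_q^m$ is
equivalent to {\rm(\ref{deg})}.
\end{theorem}
In particular, with no proviso at all, $\bigcup_{m\geq1}\Upsilon_q^m$
is the set of points at which (\ref{deg}) holds for some $m$.

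The proof occupies sections 2.2 and 2.3, where we move the origin so
that $a=0$. Of section 1, it uses only section 1.1.

\subsection{Weighted spaces}
Let $m\geq1$. For an integer $d$, the integral $\int
r^{2(d-2m)}r^2dr$ converges at zero iff $d\geq2m-1$, and at infinity
iff $d\leq2m-2$. Looking at the lowest or the highest homogeneous term
of a function, we obtain the first two of the following facts.
\begin{itemize}
\item[(a)] For a smooth $u$, the function $r^{-2m}u$ is
square-summable near zero iff $j_0^{2m-2}[u]=0$.
\item[(b)] For a polynomial $u$, it is square-summable near infinity
iff $\deg u\leq2m-2$.
\item[(c)] If $Lu=0$ in $\R$ and $r^{-2m}u$ is square-summable near
infinity, then $u\in\cP_q^{2m-2}$.
\end{itemize}
To get (c), note that by (\ref{A}) the function $Au$ is harmonic and
obeys the same summability condition. Being tempered, it is a
polynomial, so (b) and Lemma \ref{lemA} apply.

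For $m\geq0$, let $X_m$ be the Banach space of $u\in H^{2m}_{\rm
loc}(\R)$ with
$$
\|u\|_m:=\sum_{|j|\leq2m}\|r^{|j|-2m}D^ju\|<\infty .
$$
Then $X_0=\cH$, and $\Delta$ acts boundedly from $X_m$ to $X_{m-1}$.

The set $\cC:=C_0^\infty(\R\setminus\{0\})$ is dense in $X_m$. Indeed,
fix $\eta\in C_0^\infty(\R)$ equal to $1$ near zero and put
$\zeta_n(x):=\eta(x/n)-\eta(nx)$. Then $\zeta_n\in\cC$, we have
$|D^j\zeta_n|\leq c_jr^{-|j|}$ uniformly in $n$, and $\zeta_n=1$ near
any given $x\neq0$ for large $n$. Hence $\zeta_nu\to u$ in $X_m$ by
dominated convergence, and it remains to mollify $\zeta_nu$.

\begin{lemma}\label{lemF}
For $m\geq1$, the operator $L_m:X_m\to X_{m-1}$, $L_mu:=Lu$, is
Fredholm of index zero.
\end{lemma}
{\bf Proof}

\noindent{\it Step 1: the Laplacian is an isomorphism.}\quad For
$u\in\cC$ and an integer $s\geq1$, integration by parts gives
$$
(3-2s)\int r^{-2s}u^2\,dx=-2\int r^{-2s}u\ x\cdot\nabla u\,dx .
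$$
As $|3-2s|\geq1$, the Hardy inequality
$\|r^{-s}u\|\leq2\|r^{1-s}\nabla u\|$ follows. Iterating it and using
the Plancherel theorem, we get
$$
\|u\|_m\leq c\sum_{|j|=2m}\|D^ju\|\leq c'\|\Delta^mu\| .
$$
By density, $\Delta^m:X_m\to\cH$ is injective and has closed range.
Let $h\in\cH$ be orthogonal to this range. Then $\Delta^mh$ is
supported at zero, so $P(\xi):=|\xi|^{2m}\widehat h(\xi)$ is a
polynomial. Since $|\xi|^{-2m}P\in L_2(\R)$, (a) and (b) together force
$P=0$, i.e., $h=0$. Thus $\Delta^m:X_m\to\cH$ is an isomorphism for
every $m$, and so is $\Delta=(\Delta^{m-1})^{-1}\Delta^m:X_m\to
X_{m-1}$.
\smallskip

\noindent{\it Step 2: the potential is compact.}\quad Put
$q_n(x):=\eta(nx)q(x)$. This function is supported in $\{r\leq c/n\}$,
and so $|D^jq_n|\leq c_jn^{-2}r^{-2-|j|}$. The Leibniz rule gives
$\|q_nu\|_{m-1}\leq cn^{-2}\|u\|_m$. Multiplication by $q-q_n\in\cC$ is
compact from $X_m$ to $X_{m-1}$ by the Rellich theorem. Hence
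multiplication by $q$ is a norm limit of compact operators, and $L_m$
is an isomorphism plus a compact operator. $\square$

\begin{lemma}\label{lemK}
$\Ker L_m=\{p\in\cP_q^{2m-2}\,|\ j_0^{2m-2}[p]=0\}$, and the dimension
of this space is $\nu_m(0)$.
\end{lemma}
{\bf Proof}\quad An element of $\Ker L_m$ solves $Lu=0$ in the whole
of $\R$ and is therefore smooth. By (a) and (c), it lies in the
right-hand side. Conversely, let $p$ lie in the right-hand side and
$|j|\leq2m$. Then $r^{|j|-2m}D^jp$ is $O(r^{-1})$ at zero by the Taylor
formula, and $O(r^{-2})$ at infinity by Lemma \ref{lemA} and (\ref{A}).
So $p\in X_m$. The dimension equals $\nu_m(0)$ because
$\dim\cP_q^{2m-2}=(2m-1)^2$. $\square$

\subsection{Proof of Theorem \ref{th2}}
Let $T_0$ be the identity in $\cH$, and let $T_m:=T_{m-1}L_m$ be the
composition
$$
X_m\xrightarrow{\ L_m\ }X_{m-1}\longrightarrow\dots\longrightarrow
X_1\xrightarrow{\ L_1\ }\cH .
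$$
By Lemma \ref{lemF}, $T_m$ is Fredholm of index zero. The inclusion
$h\in\cK_m(0)$ says that $h\in\cH$ is orthogonal to $L^m\cC$. Since
$\cC$ is dense in $X_m$, this means $\cK_m(0)=\cH\ominus\Ran T_m$.
Therefore
\begin{equation}\label{KT}
\dim\cK_m(0)=\dim\Ker T_m .
\end{equation}
Now $\Ker T_m$ contains $\Ker L_m$ and is mapped by $L_m$ into $\Ker
T_{m-1}$, so
$$
\dim\Ker L_m\leq\dim\Ker T_m\leq\dim\Ker L_m+\dim\Ker T_{m-1}.
$$
By (\ref{KT}) and Lemma \ref{lemK}, this is (\ref{main}). The right
inequality in (\ref{main}) shows that $\cK_m\neq\cK_{m-1}$ implies
$\nu_m>0$. The left one shows that $\nu_m>0$ implies $\cK_m\neq\{0\}$.
$\square$

\subsection{A radially symmetric example}
Here we check that the proviso in the last assertion of Theorem
\ref{th2} cannot be dropped.
\begin{lemma}\label{lemE}
There are a potential obeying Convention {\rm\ref{conv}} and a point
$a$ such that $\nu_2(a)=1$ and $\cK_2(a)=\cK_1(a)\neq\{0\}$. Thus
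{\rm(\ref{deg})} holds with $m=2$, while $a\notin\Upsilon_q^2$.
\end{lemma}
{\bf Proof}\quad For $q=q(r)$, let $\varphi_l$ be the solution of
\begin{equation}\label{rad}
\varphi_l''=\left(\frac{l(l+1)}{r^2}+q\right)\varphi_l,\qquad
\varphi_l\sim r^{l+1}\quad\text{as }r\to0 .
\end{equation}

\noindent{\it Step 1: a common zero of $\varphi_0$ and
$\varphi_1$.}\quad For the moment, let $q$ range over the convex class
of smooth functions of $r$ that are constant near zero and equal to
$-1$ for large $r$. Each $\varphi_l$ has infinitely many positive
zeros. They are simple and move continuously when $q$ moves along a
segment. Denote by $\alpha$ the second positive zero of $\varphi_0$,
and by $\beta$ the first positive zero of $\varphi_1$.

For $q\equiv-1$ we have $\varphi_0=\sin r$ and
$\varphi_1=3(r^{-1}\sin r-\cos r)$, so $\beta<2\pi=\alpha$. Next, take
$q\geq-2r^{-2}$ on $(0,R]$, with equality on $[1,R]$. Then $\varphi_1$
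is convex and positive on $(0,R]$, while
$\varphi_0=c\sqrt r\,\sin(\frac{\sqrt7}{2}\ln r+c')$ on $[1,R]$. For
large $R$ this gives $\alpha<\beta$. Between these two potentials there
is one with $\alpha=\beta=:\rho$. By the Sturm comparison with
$\varphi_1$, the function $\varphi_2$ has no zeros in $(0,\rho]$. Thus
\begin{equation}\label{zeros}
\varphi_0(\rho)=\varphi_1(\rho)=0,\qquad\varphi_2(\rho)\neq0 .
\end{equation}

\noindent{\it Step 2: meeting the convention.}\quad Cut $q$ off in the
region $r>\rho+1$ and add $t\chi(r)$, where $\chi\geq0$ is a nonzero
bump function supported in that region. This preserves (\ref{zeros}).
For each $t$ that violates Convention \ref{conv}, choose a nonzero
decaying solution $u_t$. It cannot vanish on the shell $\{\chi>0\}$,
since its spherical harmonic components solve ordinary differential
equations. For two such values $t\neq t'$, the Green formula gives
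$\int\chi u_tu_{t'}\,dx=0$. As $L_2(\chi\,dx)$ is separable, there are
at most countably many such $t$. Fix any other $t$.
\smallskip

\noindent{\it Step 3: the kernels.}\quad Put $S:=\{|x|=\rho\}$ and
$a:=(0,0,\rho)$. The spaces $X_m$ are now centered at $a$, whereas
$r=|x|$ and $\omega=x/r$. By Lemma \ref{lemA}, $\cP_q^2$ is spanned by
the nine functions $r^{-1}\varphi_l(r)Y_l(\omega)$, where $Y_l$ runs
over a basis of spherical harmonics of degree $l\leq2$. In particular,
$\Phi$ is radial and $\Phi|_S=0$. So $\Ker L_1$ is spanned by $\Phi$,
and $\dim\cK_1(a)=1$.

Let $u\in\Ker T_2$. Then $Lu=\gamma\Phi$ with a constant $\gamma$, the
function $u$ is smooth, and $j_a^2[u]=0$ by (a). If $\bar u$ is the
mean of $u$ over the rotations about the origin, then $u-\bar
u\in\cP_q^2$ by (c). Since $\varphi_1(\rho)=0$, the trace $u|_S$
contains harmonics of degrees $0$ and $2$ only, so it is the trace of a
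quadratic form $Q(x)$. The ratio $Q(x)/x_3^2$ is a polynomial of degree
$\leq2$ in the local coordinates $x_1/x_3$, $x_2/x_3$ on $S$, and its
$2$-jet at $a$ is zero. Hence $u|_S=0$, and
$$
\gamma\int_{r<\rho}\Phi^2dx=\int_{r<\rho}(\Phi Lu-uL\Phi)\,dx=0 .
$$
So $\gamma=0$, which proves $\Ker T_2=\Ker L_2$.

Now $u\in\cP_q^2$ vanishes on $S$, and by (\ref{zeros}) it has no
component with $l=2$. Also, $\varphi_0''(\rho)=\varphi_1''(\rho)=0$ by
(\ref{rad}). Thus, for some $c\in{\mathbb R}$ and $b\in\R$,
$$
ru=c\,\frac{\varphi_0(r)}{\varphi_0'(\rho)}
+(b\cdot\omega)\,\frac{\varphi_1(r)}{\varphi_1'(\rho)}
=(r-\rho)(c+b\cdot\omega)+O(|r-\rho|^3).
$$
A function of this form has zero $2$-jet at $a$ if and only if
$c+b\cdot\omega$ vanishes at $\omega=(0,0,1)$ together with its
gradient along $S^2$, i.e., iff $b=(0,0,-c)$. So $\Ker T_2=\Ker L_2$ is
one-dimensional. By Lemma \ref{lemK} and (\ref{KT}),
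$\nu_2(a)=\dim\cK_2(a)=1$. $\square$

\subsection{Comments}
\begin{itemize}
\item The number $2m-2$ enters (\ref{deg}) twice, as the order of the
jet and as the rate of growth. Facts (a) and (b) explain why: the
single weight $r^{-2m}$ imposes both conditions, and the critical
degree $2m-\frac32$ is not an integer.
\item Lemma \ref{lemF} and the equality (\ref{KT}) do not depend on
Convention \ref{conv}. In the proof of Theorem \ref{th2}, the
convention is needed only to compute $\dim\cP_q^{2m-2}$.
\item Whether every $s$-point has a finite order, and whether
$s$-points of order $m>1$ can exist in the absence of bound states, are
listed as open questions in \cite{BV26}. The arguments above do not
settle them.
\end{itemize}

\begin{thebibliography}{9}
\bibitem{BV08} M.I.~Belishev, A.F.~Vakulenko. Reachable and
unreachable sets in the scattering problem for the acoustical equation
in ${\mathbb R}^3$. {\it SIAM J. Math. Anal.}, 39 (2008), 1821--1850.

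\bibitem{BV10} M.I.~Belishev, A.F.~Vakulenko. $s$-points in
three-dimensional acoustical scattering. {\it SIAM J. Math. Anal.}, 42
(2010), 2703--2720; arXiv:1004.2502.

\bibitem{BV26} M.I.~Belishev, A.F.~Vakulenko. Controllability,
returning waves and scattering without reverberation in 3D acoustic
dynamic system. arXiv:2609.03536 (2026).

\bibitem{GS} M.~Gromov, M.A.~Shubin. The Riemann--Roch theorem for
elliptic operators and solvability of elliptic equations with
additional conditions on compact subsets. {\it Invent. Math.}, 117
(1994), 165--180.

\bibitem{Ko} V.A.~Kondrat'ev. Boundary value problems for elliptic
equations in domains with conical or angular points. {\it Trudy
Moskov. Mat. Obshch.}, 16 (1967), 209--292.

\bibitem{LSV} D.~Lenz, P.~Stollmann, I.~Veseli\'c. The
Allegretto--Piepenbrink theorem for strongly local Dirichlet forms.
{\it Documenta Math.}, 14 (2009), 167--189.

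\bibitem{LM} R.B.~Lockhart, R.C.~McOwen. Elliptic differential
operators on noncompact manifolds. {\it Ann. Scuola Norm. Sup. Pisa Cl.
Sci.}, 12 (1985), 409--447.
\end{thebibliography}

\bigskip
\noindent{\bf MSC:} 35J10, 35P25, 47A53

\bigskip
\noindent{\bf Key words:} acoustical scattering, $s$-points, jet
degeneration, weighted Sobolev spaces, Fredholm index.

\end{document}
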